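\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}

\title{The distortion of the diamond graph in $L_p$ \\
from the arithmetic--geometric mean inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, from first principles, of the theorem of Lee and
Naor~\cite{ln} that the $k$th diamond graph cannot be embedded in $L_p$,
$1<p\le 2$, with distortion less than $\sqrt{1+(p-1)k}$. Their proof, and its
simplification by Johnson and Schechtman~\cite{js}, take the uniform convexity
of $L_p$ as an input. We instead integrate one inequality between real numbers,
which follows in a single computation from the arithmetic--geometric mean
inequality and the binomial series. The only property of the $L_p$ norm that we
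quote is the triangle inequality.
\end{abstract}

\section{The diamond graphs and their distortion}

Let $G_0$ be an edge of length $1$. To form $G_{i+1}$, substitute for each edge
$(u,v)$ of $G_i$ two paths $u,a,v$ and $u,b,v$, where $a,b$ are new vertices and
the four new edges have length $2^{-i-1}$. The substitution does not change the
shortest path distance $\rho$ between old vertices, and
$\rho(a,b)=\rho(u,v)=2^{-i}$. A map $f:G_k\to L_p$ has distortion at most $D$
if, after rescaling,
\begin{equation}\label{eq:dist}
\rho(u,v)\le \|f(u)-f(v)\|_p\le D\,\rho(u,v)
\qquad\text{for all vertices } u,v.
\end{equation}
Here $L_p$ is the space of real $p$-integrable functions on an arbitrary measure
space. The case $p=2$ of the following theorem is due to Newman and
Rabinovich~\cite{nr}; see also Laakso~\cite{laakso}.

\begin{theorem}[Lee and Naor~\cite{ln}]\label{thm:main}
Let $1<p\le2$ and $k\ge0$. If $f:G_k\to L_p$ has distortion at most $D$, then
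$D\ge\sqrt{1+(p-1)k}$.
\end{theorem}

Lee and Naor quote the optimal $2$-uniform convexity inequality for
$L_p$~\cite{bcl}, derive a four-point inequality from it, and sum the latter over
all the quadrilaterals of all levels. The simplest earlier argument known to us
is that of Johnson and Schechtman~\cite{js}. They replace the summation by an
induction on the level, which we adopt, and they quote the modulus of convexity.
In both proofs the factor $p-1$ comes from the quoted result. The usual proofs of
that result either combine the two-point inequality of Bonami~\cite{bonami} with
Hanner's inequality or the reverse Minkowski inequality, or differentiate the
norm twice and apply H\"older's inequality (see~\cite{bcl,rx}).

Our simplification is in this analytic part. We work with $p$th powers, which
can be integrated directly, and we let their weights depend on the stretch
reached so far. None of the results just listed is then needed, and the whole
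proof is the computation~\eqref{eq:chain} followed by the induction.

The theorem was designed to give the following result of Brinkman and
Charikar~\cite{bc}, which Regev~\cite{regev} later proved using entropy. We
include the deduction of Lee and Naor for completeness.

\begin{corollary}
There is a constant $c>0$ such that for each $n\ge4$ some $n$-point set
$X\subseteq L_1$ has the following property. If $d\ge2$ and $X$ embeds in
$\ell_1^d$ with distortion $D$, then $d\ge n^{c/D^2}$.
\end{corollary}

\begin{proof}
Put $k=\lfloor\log_4 n\rfloor$. The graph $G_k$ is series-parallel and has at
most $4^k\le n$ vertices. By~\cite{gnrs}, every series-parallel graph embeds in
$L_1$ with distortion at most a universal constant $C$. Let $X$ be any $n$-point
set containing such an image of $G_k$. For $p=1+1/\log_2 d$, the identity map
$\ell_1^d\to\ell_p^d$ has distortion $d^{1-1/p}\le2$. Theorem~\ref{thm:main}
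therefore gives $k/\log_2 d\le(2CD)^2$, and $k\ge\frac14\log_2 n$.
\end{proof}

\section{Proof}

We need one inequality on the real line. Its weights are chosen so that, on
integrating it for functions of norms $r$ and $1$, the left side becomes $R^2$.

\begin{lemma}\label{lem:real}
Let $1<p\le2$, $r\ge1$ and $R=\sqrt{r^2+p-1}$. For all $x,y\in\mathbb R$,
\begin{equation}\label{eq:real}
r^{2-p}|x|^p+(p-1)|y|^p\le R^{2-p}\,\frac{|x+y|^p+|x-y|^p}{2}.
\end{equation}
\end{lemma}

\begin{proof}
The right side is symmetric in $|x|$ and $|y|$, and $r^{2-p}\ge1\ge p-1$, so it
suffices to treat $|x|\ge|y|$. By homogeneity and continuity we may take $x=1$
and $0\le y<1$. Divide the left side by $R^{2-p}$ and apply the
arithmetic--geometric mean inequality
$s^{2-p}t^p\le(1-\frac p2)s^2+\frac p2t^2$ to both terms:
\begin{equation}\label{eq:chain}
\begin{split}
\Big(\frac rR\Big)^{2-p}+(p-1)\Big(\frac1R\Big)^{2-p}y^p
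&\le\Big(1-\frac p2\Big)\frac{r^2+p-1}{R^2}+\frac p2\big(1+(p-1)y^2\big)\\
&=1+\binom p2y^2\\
&\le\sum_{j\ge0}\binom p{2j}y^{2j}=\frac{(1+y)^p+(1-y)^p}2.
\end{split}
\end{equation}
The last inequality holds because $p(p-1)(p-2)\cdots(p-2j+1)$ has $2j-2$
nonpositive factors, so that $\binom p{2j}\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Scale $f$ to satisfy~\eqref{eq:dist}. For $0\le i\le k$, let $M_i\in[1,D]$ be the
maximum of $2^i\|f(u)-f(v)\|_p$ over the edges $(u,v)$ of $G_i$. It suffices to
show that $M_{i+1}^2\ge M_i^2+p-1$ for $i<k$.

Take an edge $(u,v)$ attaining $M_i$, let $a,b$ be its two new vertices, and put
$$
x=2^i\big(f(v)-f(u)\big),\qquad y=2^i\big(f(a)-f(b)\big).
$$
Then $\|x\|_p=M_i$ and $\|y\|_p\ge1$. Pairing opposite sides of the
quadrilateral,
\begin{align*}
x+y&=2^i\big(f(a)-f(u)\big)+2^i\big(f(v)-f(b)\big),\\
x-y&=2^i\big(f(b)-f(u)\big)+2^i\big(f(v)-f(a)\big),
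\end{align*}
so $\|x\pm y\|_p\le M_{i+1}$. Apply Lemma~\ref{lem:real} pointwise, with $r=M_i$
and $R^2=M_i^2+p-1$, and integrate:
$$
R^2\le r^{2-p}\|x\|_p^p+(p-1)\|y\|_p^p\le R^{2-p}M_{i+1}^p.
$$
Hence $M_{i+1}\ge R$, as required.
\end{proof}

\paragraph{Remarks.}
The proof also covers complex $L_p$. Indeed, $|z|^p$ is a constant multiple of
$\int_0^{2\pi}|\mathrm{Re}(e^{i\theta}z)|^p\,d\theta$, so \eqref{eq:real} extends
to complex $x,y$ by averaging.

The ingredients of Lemma~\ref{lem:real} are classical. Integrating a family of
pointwise inequalities $\alpha|x|^p+\beta|y|^p\le|x+y|^p+|x-y|^p$ is the method
by which Ball, Carlen and Lieb~\cite{bcl} prove Hanner's inequality. The
reduction to $|y|\le|x|$ and the binomial expansion come from the textbook proof
of the two-point inequality (see~\cite{odonnell}), and \eqref{eq:real} can also
be deduced from that inequality and H\"older's. The pairing of opposite sides
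appears in~\cite{regev}. What we add is the choice of weights for which the
arithmetic--geometric mean inequality produces exactly the first two terms of
the series. This one step does the work of both Bernoulli's inequality, which
finishes the proof of the two-point inequality, and the reverse Minkowski
inequality, which transfers it to $L_p$.

\end{document}
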